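\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A Short Proof of the $1/3$ Noise Threshold\\
for Interactive Communication with Feedback}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efremenko, Gelles and Haeupler showed that $1/3$ is the noise threshold of
robust interactive protocols over channels with noiseless \emph{feedback},
even when the parties may send only bits. We give a short, self-contained
proof of this theorem. Its core is a new binary coding scheme, in which the
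parties keep the received bits in a buffer and delete the patterns $10$
and~$000$ whenever they appear. The analysis sorts the wasted transmissions
into groups of at most three, each containing an error. The scheme is
deterministic and efficient, and it simulates $n$ rounds in
$\lceil 1/\eps\rceil^2n$ rounds at noise rate~$1/3-\eps$.
\end{abstract}

\section{Introduction}

Alice holds an input $x$, Bob holds an input $y$, and they have a protocol
for computing $f(x,y)$ over a noiseless channel. A coding scheme lets them
run this protocol even though an adversary corrupts a fraction of their
transmissions. The scheme has a \emph{constant rate} if it lengthens the
conversation by only a constant factor. Schulman~\cite{Sch96} constructed the
first such schemes, and Braverman and Rao~\cite{BR11} found that the largest
tolerable noise over a large alphabet is~$1/4$. Their bound concerns
\emph{robust} protocols, in which no noise can make the parties disagree about
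who speaks next.

Efremenko, Gelles and Haeupler~\cite{EGH16} asked the same question for
channels with \emph{feedback}, where the sender sees each symbol as it was
received. Their main theorem is that the answer becomes~$1/3$, for every
alphabet. The difficult part is to attain this bound with bits. Their ternary
scheme spends one symbol on requests to rewind, and spelling out that request
with a fixed bit pattern gave them only~$1/5$. They recover $1/3$ with messages
of varying length and an analysis of how the length of each message relates to
the noise in it.

In this paper we attain $1/3$ with a different binary scheme, whose analysis
needs no such relation.

\subsection{Our Results}

We prove both halves of the threshold theorem
\cite[Theorems~1.3 and~1.4]{EGH16}, without using any earlier result.

\begin{theorem}\label{thm:main}
Consider a feedback channel over any alphabet with at least two symbols.
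\begin{enumerate}
\item[(i)] For every $0<\eps\le1/3$, every alternating binary protocol of
length $n$ has an efficient, deterministic, robust simulation of length
$\lceil1/\eps\rceil^2n$ that tolerates noise rate $1/3-\eps$.
\item[(ii)] No robust protocol of length $N$ computes $f(x,y)=(x,y)$ with
probability greater than $1/2$ against $\lceil N/3\rceil$ corruptions.
\end{enumerate}
\end{theorem}

\paragraph{The scheme and its analysis.}
The parties simulate the protocol with three symbols: the bits $0$ and~$1$, and
a symbol~$2$ that removes the last two simulated bits. Over the binary channel,
the symbol $s$ is written $0^s1^k$, where $k=\lceil1/\eps\rceil$. The received
bits go into a buffer, from which the suffixes $10$ and $000$ are deleted. The
speaker follows one rule: send $1$ exactly when the buffer contains $s$~zeros.

The constant $1/3$ comes from Table~\ref{tab:blocks}. Whatever the scheme
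cancels is a block of length at most three that contains an error. A wrong
symbol costs the adversary $k$ flips, which is essentially the length of a
codeword, so the same ratio holds for symbols and for bits.

\begin{table}[htb]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{level} & \textbf{cancelled block} & \textbf{why it contains an error}\\
\midrule
bits & $10$ & the same bit was sent twice\\
bits & $000$ & one of the three bits was sent as $1$\\
symbols & $a\,b\,2$ & the symbol $2$ is requested only if $a$ was delivered wrongly\\
\bottomrule
\end{tabular}
\caption{The three cancellations performed by the scheme.}
\label{tab:blocks}
\end{table}

\paragraph{Comparison with the original proof.}
The only earlier proof of the binary case that we know is that
of~\cite[Theorem~4.3]{EGH16}. There, a message consists of a two-bit header
and confirmation bits, and it ends according to a ratio test or a difference
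test. The analysis bounds the lengths of messages, divides the messages into
three classes, and estimates the noise in each class as a function of length.
A chain of inequalities then combines these estimates with the progress of the
ternary scheme, giving $1/3-O(\eps)$.

We keep two ideas from that proof: the ternary rewinding scheme, and accepting
a symbol once its confirmations lead by about~$1/\eps$. The header and the
ratio test disappear, and so do the estimates that depend on length. In their
place we have the three observations of Table~\ref{tab:blocks} and one count.
Grouping also handles all error patterns in the ternary scheme at once, with no
need to follow overlapping recoveries. We claim no novelty for part~(ii): the
attack is that of~\cite{EGH16,GHS14}, and it is included to make the proof
complete.

The fixed-order schemes of~\cite{EGH16} tolerate noise $1/4-\eps$ and
$1/6-\eps$, and we recover these two bounds in Section~\ref{sec:fixed}. We do
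not revisit that paper's fixed-order impossibility bounds or its results on
erasures.

\subsection{Other Related Work}

\paragraph{Interactive coding.}
See Gelles~\cite{Gel17} for a survey. A feedback scheme for noise $1/3-\eps$
over a non-binary alphabet appears already in the work of Kalai, Lewko and
Rao~\cite{KLR12} on formulas with short-circuit faults, a line continued
in~\cite{BEGY19}. For binary channels without feedback, Gupta and
Zhang~\cite{GZ22,GZ23} attained the optimal bound of~$1/6$.

\paragraph{One-way codes with feedback.}
For sending a message in one direction, the binary threshold $1/3$ is due to
Berlekamp~\cite{Ber64}. Spencer and Winkler~\cite{SW92} derive it by counting
lies against the three leading candidates, and our block $000$ is the smallest
instance of that count. Versions with limited feedback appear
in~\cite{HKV15,GGZ22}. Decoding by rewriting patterns in the received string
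goes back to Schalkwijk~\cite{Sch71} and to the rubber method of Ahlswede,
Deppe and Lebedev~\cite{ADL06} (see also~\cite{DLM20}). Our deletion rules are
in that tradition. In the interactive setting one must also pay for the turn
that the other party wastes after a wrong symbol, and this is the purpose of
the suffix~$1^k$. Finally, our buffer amounts to a candidate with a confidence
counter. This device is familiar from the majority algorithm of Boyer and
Moore~\cite{BM91}, and it is also used in~\cite{GZ22}.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{EGH16}. We write $|T|$ for the length of a
string~$T$, and $b^j$ for $j$ copies of the bit~$b$. Positions in a string are
numbered from~$1$.

\begin{definition}
In each round over a \emph{feedback channel}, one party sends a symbol, the
adversary may replace it with any other symbol, and both parties learn the
resulting \emph{received} symbol. The \emph{noise rate} is the fraction of
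rounds in which the sent and received symbols differ.
\end{definition}

A protocol specifies whether a party speaks, and what it sends, as a function
of its input and the symbols received so far in both directions.

\begin{definition}
A protocol is \emph{robust} if its length is fixed and the parties agree on
the speaker of every round, whatever the inputs and the noise. It has a
\emph{fixed order} if the speaker depends only on the round number.
\end{definition}

Throughout, $\pi$ is a noiseless binary protocol of length $n$ in which the
parties alternate, starting with Alice. Any binary protocol takes this form
after inserting dummy bits, which at most doubles its length. We extend $\pi$
beyond round $n$ by letting both parties send zeros forever.

The \emph{owner} of $T\in\{0,1\}^*$ is Alice if $|T|$ is even, and Bob
otherwise. With the inputs fixed, $\pi(T)$ is the bit that the owner sends
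after the transcript~$T$ (or $0$, if $\pi$ specifies none). The owner can
compute this bit alone. A simulation \emph{succeeds} if both parties output
the $n$-bit noiseless transcript. Efficiency is measured with black-box access
to~$\pi$.

\section{Large Alphabets: Achievability and Impossibility}

\subsection{A simulation with three symbols}

\begin{theorem}\label{thm:ternary}
For every $0<\eps\le1/3$, the protocol $\pi$ has an efficient, deterministic,
robust simulation of length $\lceil n/(3\eps)\rceil$ over the ternary feedback
channel that tolerates noise rate $1/3-\eps$.
\end{theorem}

The parties share a stack of bits $T$, initially empty, and repeat the
\emph{step} in Algorithm~\ref{alg:step}. In a step one symbol is requested and
one is delivered. The step is \emph{bad} if the two differ, and a bit of $T$ is
\emph{bad} if it was appended in a bad step. The next-to-last bit of $T$ was
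appended in a step of the current owner, so the owner knows whether it is bad.

\begin{algorithm}[htb]
\caption{One step of the simulation}\label{alg:step}
\begin{algorithmic}[1]
\State The owner of $T$ \emph{requests} $s=2$ if $|T|\ge2$ and the
next-to-last bit of $T$ is bad, and requests $s=\pi(T)$ otherwise.
\State Some symbol $r\in\{0,1,2\}$ is \emph{delivered}, and both parties learn it.
\State If $r\in\{0,1\}$, append $r$ to $T$. If $r=2$ and $|T|\ge2$, remove the
last two bits of $T$.
\end{algorithmic}
\end{algorithm}

The next lemma assumes nothing about how symbols are delivered, so it will
serve for the binary channel as well.

\begin{lemma}\label{lem:steps}
After $M$ steps, of which $W$ are bad, the stack $T$ begins with at least
$M-3W$ bits of the noiseless transcript.
\end{lemma}

\begin{proof}
Let $g$ be the length of the longest prefix of $T$ with no bad bit. Each bit
of this prefix was requested, so it equals $\pi$ of the bits before it. Hence
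the prefix agrees with the noiseless transcript. We split the other $M-g$ steps
into groups of size at most three, each containing a bad step. This gives
$M-g\le3W$.

Group each step that delivered $2$ with the steps whose bits it removed, if
any. Either this step is itself bad, or $2$ was requested, in which case the
first of the two removed bits is bad.

The steps still ungrouped are those that appended positions $g+1,\dots,|T|$ of
the final stack. If position $i$ is bad and $i+2\le|T|$, then position $i+2$
was appended when the request was~$2$, so it is bad too. Thus positions
$g+1,g+3,\dots$ are all bad. We group each of them with the following position,
if there is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ternary}]
Perform $M=\lceil n/(3\eps)\rceil$ steps, each by a single use of the channel,
and output the first $n$ bits of~$T$. Both parties know $T$, and hence the
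speaker. The output is correct by Lemma~\ref{lem:steps}, since
$M-3W\ge3\eps M\ge n$.
\end{proof}

\subsection{An attack for every alphabet}

\begin{theorem}\label{thm:attack}
Let $\Pi$ be a robust protocol of length $N$, over any feedback channel, for
$f(x,y)=(x,y)$ with $x,y\in\{0,1\}$. For some input and some attack with at
most $t=\lceil N/3\rceil$ corruptions, $\Pi$ succeeds with probability at
most~$1/2$, even if the parties may randomize their outputs.
\end{theorem}

\begin{proof}
Fix any input $(x,y)$, and let $u$ be the noiseless transcript of the first
$N-t\le2t$ rounds. One party, say Bob, speaks at most $t$ times in~$u$.
Consider two runs.

In the first, the input is $(x,1-y)$. The adversary overwrites Bob's symbols so
that $u$ is received. This is possible because Alice, having the same input and
history as before, behaves as before, and by robustness Bob speaks in the same
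rounds. The last $t$ rounds are left alone, and some string $v$ is received.

In the second, the input is $(x,y)$. The adversary leaves $u$ alone, and
overwrites the last $t$ rounds so that $v$ is received.

Each run has at most $t$ corruptions. Alice holds $x$ and sees $uv$ in both,
while the correct outputs differ. So in one of them she is right with
probability at most~$1/2$.
\end{proof}

The bound extends to randomized messages when the noise may depend on the
coins. Fix the coins, and call an input safe if no attack with at most $t$
corruptions makes $\Pi$ fail on it. By the proof, $(x,y)$, $(x,1-y)$ and
$(1-x,y)$ cannot all be safe. Any three of the four inputs have this form, so
at most two are safe. Averaging over the coins, some input is safe with
probability at most~$1/2$.

\section{The Binary Alphabet: Achievability}

\begin{theorem}\label{thm:binary}
For every $0<\eps\le1/3$, the protocol $\pi$ has an efficient, deterministic,
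robust simulation of length $\lceil1/\eps\rceil^2n$ over the binary feedback
channel that tolerates noise rate $1/3-\eps$.
\end{theorem}

We carry out each step of Algorithm~\ref{alg:step} over several rounds, using
a shared buffer~$w$. Think of $w=0^r1^j$ as a guess $r$ for the request, held
with confidence~$j$. In every round the speaker says whether the guess is
right. A received ``yes'' raises the confidence. A received ``no'' lowers it,
or moves to the guess $r+1\bmod3$ if the confidence is already zero. The guess
is delivered when the confidence reaches~$k$. Algorithm~\ref{alg:binary} is the
entire scheme.

\begin{algorithm}[htb]
\caption{The simulation over the binary feedback channel}\label{alg:binary}
\begin{algorithmic}[1]
\State Let $k=\lceil1/\eps\rceil$ and $N=k^2n$. Start with $T$ and $w$ empty.
\For{$N$ rounds}
  \State The owner of $T$, with request $s$, sends $1$ if $w$ has exactly $s$
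  zeros, and $0$ otherwise.
  \State Append the received bit to $w$.
  \If{$w$ ends with $10$ or $000$}
    \State Delete this block from $w$.
  \ElsIf{$w=0^r1^k$ for some $r$}
    \State Deliver $r$, update $T$ as in Algorithm~\ref{alg:step}, and empty $w$.
  \EndIf
\EndFor
\State Output the first $n$ bits of $T$.
\end{algorithmic}
\end{algorithm}

By induction, between rounds we have $w=0^r1^j$ with $r\le2$ and $j<k$. The
buffer is emptied at the end of each step, so all the bits in it were sent
under the same request~$s$. It changes only at its right end, so each of its
bits arrived when $w$ consisted of exactly the bits now preceding it.

\begin{claim}\label{clm:flips}
Every deleted block contains a flipped bit. If a bad step ends with the word
$0^r1^k$, then all $k$ ones of that word are flipped bits.
\end{claim}

\begin{proof}
The two bits of a block $10$ arrived when $w$ had the same number of zeros, so
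the same bit was sent both times. The bits of a block $000$ arrived when $w$
had $0$, $1$ and $2$ zeros, so one of them was sent as~$1$. The ones of
$0^r1^k$ arrived when $w$ had $r$ zeros, so if $r\ne s$ they were all sent
as~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
The strings $T$ and $w$ are functions of the received bits, so the scheme is
robust. It is deterministic, and it needs a constant number of stack and
counter operations per round and at most one call to $\pi$ per step.

Consider a run with $E\le(1/3-\eps)N$ flips, $D$ deleted blocks and $M$
completed steps, of which $W$ are bad. Let $g$ be the length of the longest
correct prefix of the final~$T$. The deleted blocks and the delivered words
occupy disjoint sets of rounds, so Claim~\ref{clm:flips} and
Lemma~\ref{lem:steps} give
\[
D+kW\le E \qquad\text{and}\qquad M\le 3W+g .
\]

Now count the received bits. At most $3D$ lie in deleted blocks. The rest form
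the $M$ delivered words and the final buffer, which together hold fewer than
$k(M+1)$ ones. These are at most $N/k$ nonempty strings, since each delivered
word has at least $k$ bits and $k$ divides~$N$. So they hold at most $2N/k$
zeros. Therefore
\[
N \;<\; 3D+k(M+1)+\frac{2N}{k} \;\le\; 3E+k(g+1)+\frac{2N}{k}.
\]
Since $3E\le N-3N/k$, we get $k(g+1)>N/k=kn$. Thus $g\ge n$, and the output is
correct.
\end{proof}

Over a larger alphabet, the parties can run Algorithm~\ref{alg:binary} with two
of the symbols, reading every other symbol as~$0$. Hence
Theorems~\ref{thm:binary} and~\ref{thm:attack} prove Theorem~\ref{thm:main}.

\section{Consequences for a Fixed Order of Speaking}\label{sec:fixed}

Inserting idle rounds into the two simulations gives
\cite[Theorem~1.1]{EGH16}. In the binary case this reduction takes
$O(n/\eps^2)$ rounds, while the dedicated scheme of~\cite{EGH16}
takes~$O(n/\eps)$.

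\begin{corollary}
For every $\eps>0$, the protocol $\pi$ has efficient, deterministic,
fixed-order simulations of length $O_\eps(n)$ that tolerate noise rate
(i)~$1/4-\eps$ over the ternary feedback channel, and (ii)~$1/6-\eps$ over the
binary feedback channel.
\end{corollary}

\begin{proof}
(i) In Algorithm~\ref{alg:step} the owner changes unless $2$ is delivered. Use
one round per step, and after each delivered $2$ give the other party an idle
round whose content is ignored. The parties now alternate. The proof of
Lemma~\ref{lem:steps} puts the delivered $2$'s in distinct groups, so there are
at most $W$ idle rounds. After $N=\lceil n/(4\eps)\rceil$ rounds, the correct
prefix thus has length at least $M-3W\ge N-4W\ge4\eps N\ge n$.

(ii) Take the simulation of Theorem~\ref{thm:binary} with parameter $2\eps$,
and let $N$ be its length. Replace each round by a round of Alice followed by a
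round of Bob, and ignore the bit of the party that was not due to speak. The
adversary has at most $(1/6-\eps)\cdot2N=(1/3-2\eps)N$ flips, which the
simulation tolerates.
\end{proof}

\begin{thebibliography}{BEGY19}
\small

\bibitem[ADL06]{ADL06}
R.~Ahlswede, C.~Deppe, and V.~Lebedev.
Non-binary error correcting codes with noiseless feedback, localized errors, or both.
In \emph{ISIT}, 2006.

\bibitem[BEGY19]{BEGY19}
M.~Braverman, K.~Efremenko, R.~Gelles, and M.~A. Yitayew.
Optimal short-circuit resilient formulas.
In \emph{CCC}, 2019. arXiv:1807.05014.

\bibitem[Ber64]{Ber64}
E.~R. Berlekamp.
\emph{Block Coding with Noiseless Feedback}.
PhD thesis, MIT, 1964.

\bibitem[BM91]{BM91}
R.~S. Boyer and J~S. Moore.
MJRTY: A fast majority vote algorithm.
In \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}. Kluwer, 1991.

\bibitem[BR11]{BR11}
M.~Braverman and A.~Rao.
Towards coding for maximum errors in interactive communication.
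In \emph{STOC}, 2011.

\bibitem[DLM20]{DLM20}
C.~Deppe, V.~Lebedev, and G.~Maringer.
How to apply the rubber method for channels with feedback.
arXiv:2007.10265, 2020.

\bibitem[EGH16]{EGH16}
K.~Efremenko, R.~Gelles, and B.~Haeupler.
Maximal noise in interactive communication over erasure channels and channels with feedback.
\emph{IEEE Transactions on Information Theory}, 62(8), 2016.
Theorem numbers refer to arXiv:1501.00624.

\bibitem[Gel17]{Gel17}
R.~Gelles.
Coding for interactive communication: A survey.
\emph{Foundations and Trends in Theoretical Computer Science}, 13(1--2), 2017.

\bibitem[GGZ22]{GGZ22}
M.~Gupta, V.~Guruswami, and R.~Y. Zhang.
Binary error-correcting codes with minimal noiseless feedback.
arXiv:2212.05673, 2022.

\bibitem[GHS14]{GHS14}
M.~Ghaffari, B.~Haeupler, and M.~Sudan.
Optimal error rates for interactive coding~I: Adaptivity and other settings.
In \emph{STOC}, 2014. Corrected version: arXiv:1312.1764.

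\bibitem[GZ22]{GZ22}
M.~Gupta and R.~Y. Zhang.
The optimal error resilience of interactive communication over binary channels.
In \emph{STOC}, 2022. arXiv:2110.15395.

\bibitem[GZ23]{GZ23}
M.~Gupta and R.~Y. Zhang.
Efficient interactive coding achieving optimal error resilience over the binary channel.
In \emph{STOC}, 2023. ECCC TR22-095.

\bibitem[HKV15]{HKV15}
B.~Haeupler, P.~Kamath, and A.~Velingker.
Communication with partial noiseless feedback.
In \emph{APPROX/RANDOM}, pages 881--897, 2015.

\bibitem[KLR12]{KLR12}
Y.~T. Kalai, A.~Lewko, and A.~Rao.
Formulas resilient to short-circuit errors.
In \emph{FOCS}, 2012.

\bibitem[Sch71]{Sch71}
J.~P.~M. Schalkwijk.
A class of simple and optimal strategies for block coding on the binary
symmetric channel with noiseless feedback.
\emph{IEEE Transactions on Information Theory}, 17(3), 1971.

\bibitem[Sch96]{Sch96}
L.~J. Schulman.
Coding for interactive communication.
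\emph{IEEE Transactions on Information Theory}, 42(6), 1996.

\bibitem[SW92]{SW92}
J.~Spencer and P.~Winkler.
Three thresholds for a liar.
\emph{Combinatorics, Probability and Computing}, 1(1), 1992.

\end{thebibliography}
\end{document}
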